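\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\def\pf{\noindent {\it Proof.} }
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ed}{\stackrel{d}{=}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks
\title{Folding Brownian paths in wedges and Chung's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Brownian excursion $e$ and two independent Brownian bridges $b$ and $b'$, Chung observed that $\max e^2$ has the same law as $\max b^2+\max b'^2$. Biane, Pitman and Yor noted that no transformation or decomposition of Brownian paths was known to explain this identity. We give both. The decomposition comes from the number of Pitman transforms that fold a path into a wedge, which is a pure death process as the wedge widens. The transformation is a measure-preserving involution on triples $(e,b,b')$, each path carrying a uniform mark, which exchanges the two sides of the identity.

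The same method explains Watson's identity between the Kolmogorov statistic and a quadratic functional of the bridge.
\end{abstract}

\maketitle

\section{Introduction}

Let $e$ be a standard Brownian excursion, let $b$ and $b'$ be standard Brownian bridges, and write $\|g\|=\max_{[0,1]}|g|$. On the half-line, let $B$ and $B'$ be Brownian motions and let $R$ be a three-dimensional Bessel process, all starting at $0$. These six processes are independent. For $u\ge0$ we consider the wedges
\[
S_u=\{(t,y): |y|\le u+t\}\qquad\text{and}\qquad H_u=\{(t,y): 0\le y\le u+t\},
\]
and for a function $f$ on $[0,\infty)$ we put $X(f)=\sup_{t\ge0}(|f(t)|-t)$.

The \emph{Pitman transform} at a wall of a wedge moves $f(t)$ back by twice the largest amount by which $f$ has crossed that wall up to time $t$. To \emph{fold} $f$, we apply the transforms at the two walls alternately, beginning with the wall that $f$ crosses first, until the path lies in the wedge. Let $N(u)$ be the number of transforms used. Figure \ref{fig} shows a path with $N(2)=2$.

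\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[xscale=0.8,yscale=0.25]
\foreach \s in {0,5.5,11}{
\draw (\s,2)--(\s+4,6);
\draw (\s,-2)--(\s+4,-6);
\draw[dotted] (\s,0)--(\s+4,0);}
\draw[thick] (0,0)--(1,4)--(2,-4)--(3,0)--(4,0);
\begin{scope}[shift={(5.5,0)}]
\draw[thick] (0,0)--(0.667,2.667)--(1,2)--(2,-6)--(3,-2)--(4,-2);
\end{scope}
\begin{scope}[shift={(11,0)}]
\draw[thick] (0,0)--(0.667,2.667)--(1,2)--(1.714,-3.714)--(2,-2)--(3,2)--(4,2);
\end{scope}
\node at (4.75,0){$\rightarrow$};
\node at (10.25,0){$\rightarrow$};
\end{tikzpicture}
\end{center}
\caption{Folding the polygonal path through $(0,0)$, $(1,4)$, $(2,-4)$, $(3,0)$, continued by $0$, into $S_2$}\label{fig}
\end{figure}

Kolmogorov's formula (see Doob \cite{Doob}) and the formula of Chung \cite{Chung} and Kennedy \cite{Kennedy} read
\begin{equation}\label{theta}
\PP(\|b\|^2\le u)=\sum_{j\in\mathbb Z}(-1)^j{\rm e}^{-2j^2u},\qquad
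\PP(\|e\|^2\le u)=\sum_{j\in\mathbb Z}(1-4j^2u){\rm e}^{-2j^2u}.
\end{equation}
Chung pointed out that the second law is the convolution square of the first, that is,
\begin{equation}\label{chung}
\|e\|^2\ed\|b\|^2+\|b'\|^2 .
\end{equation}
Here $\|e\|$ may be replaced by the range of a bridge, a fact which Vervaat \cite{Vervaat} explained by a cyclic shift. About \eqref{chung} and related identities, Biane, Pitman and Yor \cite[Section 4]{BPY} wrote: ``There is still no explanation of these coincidences in terms of any kind of transformation or decomposition of Brownian paths, or any combinatorial argument involving lattice paths''. We know of no later solution. In this paper we give a transformation and a decomposition, and neither proof uses \eqref{theta}.

A \emph{marked} bridge or excursion is one that comes with an independent uniform point of $[0,1]$. Maps between probability spaces are understood up to null sets.

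\begin{thm}\label{main}
There is an explicit measure-preserving involution $(e,b,b')\mapsto(\tilde e,\tilde b,\tilde b')$ on triples of marked paths such that
\[
\|\tilde e\|^2=\|b\|^2+\|b'\|^2\qquad\text{and}\qquad \|e\|^2=\|\tilde b\|^2+\|\tilde b'\|^2 .
\]
Apart from a change of variables between $[0,1]$ and $[0,\infty)$, it consists of finitely many Pitman transforms and inverse Pitman transforms.
\end{thm}

The change of variables, given in Lemma \ref{scale}, turns a marked excursion into $R$ with $X(R)=\|e\|^2$, and a marked bridge into $B$ with $X(B)=\|b\|^2$. The path $\tilde e$ depends on all three given paths. The following decomposition is read from a single path.

\begin{thm}\label{death}
If $B$ is folded into $S_u$, then $(N(u))_{u>0}$ is a pure death process which comes down from infinity and passes from $n$ to $n-1$ at rate $2n^2$. If $R$ is folded into $H_u$, the same holds with rate $2\lceil n/2\rceil^2$. Consequently,
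\[
X(R)={\rm Leb}\{u:N(u)\text{ is odd}\}+{\rm Leb}\{u:N(u)\text{ is even and positive}\},
\]
where the two terms are independent and distributed as $X(B)$.
\end{thm}

Iterated Pitman transforms are a continuous form of Littelmann's path model \cite{L1,L2}, developed by Biane, Bougerol and O'Connell \cite{BBO,BBO2}. The closest earlier work is that of Bougerol and Defosseux \cite{BD}. They folded a Brownian motion with drift into $H_0$ and expressed the depths of the folds by independent exponential variables. The rates in the second half of Theorem \ref{death} are the boundary case of theirs, and we do not claim them as new. The first half is different, because both walls move and the wall crossed first changes with $u$.

We prove Theorems \ref{main} and \ref{death} in Section 2. Section 3 compares the outcome with the classical generating functions. In Section 4 we treat Watson's identity and a companion of it.

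\section{Main results}

We first study folding in a fixed wedge. We then let the wedge vary, which splits $X(R)$ and $X(B)$ into exponential variables that can be changed one at a time. Finally, we exchange these variables and return to the unit interval.

\subsection*{Folding in a fixed wedge}

A \emph{path} is a continuous function $f$ on $[0,\infty)$ with $f(0)=0$ and $f(t)=o(t)$ at infinity. A \emph{wedge} is a region $-w_-(t)\le y\le w_+(t)$, where $w_\pm(t)=u_\pm+\gamma_\pm t$ and $u_\pm,\gamma_\pm\ge0$. Its width is $w=w_++w_-$. For a sign $\sigma$, the path $f$ \emph{crosses the wall} $\sigma$ if $\sigma f>w_\sigma$ somewhere. The Pitman transform is
\[
P_\sigma f(t)=f(t)-2\sigma x(t),\qquad x(t)=\max_{r\le t}\,(\sigma f(r)-w_\sigma(r))^+,
\]
and $x=x(\infty)$ is its \emph{depth}. If $g$ does not cross the wall $\sigma$, we put
\[
I_\sigma^xg(t)=g(t)+2\sigma\min\Big\{x,\ \inf_{r\ge t}\,(w_\sigma(r)-\sigma g(r))\Big\}.
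\]
These maps are inverse to each other in the following sense; see \cite[Proposition 2.2]{BBO}. If $f$ has finite depth $x$, then $f=I_\sigma^xP_\sigma f$. If $\gamma_\sigma>0$ and $g$ touches the wall $\sigma$ without crossing it, then $P_\sigma I_\sigma^xg=g$, with depth $x$.

For any sign $\sigma$, write $\sigma_k=(-1)^{k-1}\sigma$. Folding \emph{in the order} $\sigma$ means forming $f_0=f$ and
\begin{equation}\label{step}
f_k(t)=P_{\sigma_k}f_{k-1}(t)=f_{k-1}(t)-2\sigma_kx_k(t).
\end{equation}
The number $N$ is the largest $k$ with $x_k>0$ when $\sigma$ is the wall crossed first, and $N=0$ if no wall is crossed. Define
\begin{gather*}
d_k(t)=w_{\sigma_k}(t)-\sigma_kf_k(t),\qquad q_k(t)=d_k(t)-x_k(t),\\
s_k(t)=kx_k(t)-(k-1)x_{k+1}(t).
\end{gather*}
We have $q_k\ge0$, with equality at the points of increase of $x_k(\cdot)$. From \eqref{step} alone we get $d_k(t)+d_{k+1}(t)=w(t)+2x_{k+1}(t)$, and hence
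\begin{align}
d_k(t)&=q_{k+2}(t)+2x_{k+1}(t)-x_{k+2}(t),\label{d}\\
s_{k+1}(t)&=s_k(t)+k\,(q_k(t)-q_{k+2}(t)).\label{s}
\end{align}
Without a time argument, $x_k$ and $s_k$ denote the values at $t=\infty$. Let $C_n$ be the cone of vectors $(x_1,\dots,x_n)$ with $s_1,\dots,s_n\ge0$, where $x_{n+1}=0$. This is the rank two string cone of \cite{L2}. We need the following form of its properties.

\begin{lem}\label{cone}
{\rm(i)} We have $s_k(t)\ge0$ for all $k$ and $t$. In particular, if $k\ge2$ and $x_k=0$, then $x_{k+1}=0$.

{\rm(ii)} Let $\gamma_\pm>0$. If $f$ crosses the wall $-\sigma$ first and only finitely many depths in the order $\sigma$ are positive, then $s_k=0<x_{k+1}$ for some $k$.

{\rm(iii)} Let $\gamma_\pm>0$, and let $g$ be a path in the wedge which touches the walls $\sigma_1,\dots,\sigma_n$ at times $\tau_1<\dots<\tau_n$. For $(x_1,\dots,x_n)\in C_n$, put $g_n=g$ and $g_{k-1}=I_{\sigma_k}^{x_k}g_k$. Then $g_k$ does not cross the wall $\sigma_k$ for $1\le k\le n$.
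\end{lem}

\pf (i) We use induction, starting from $s_1(t)=x_1(t)$. If $x_{k+2}(t)=0$, then $s_{k+1}(t)\ge0$. Otherwise choose $t'\le t$ with $x_{k+2}(t')=x_{k+2}(t)$ and $q_{k+2}(t')=0$. By \eqref{s}, $s_{k+1}(t)\ge s_{k+1}(t')\ge s_k(t')\ge0$.

(ii) By assumption, the relation $s_k(t)=0<x_{k+1}(t)$ holds for $k=1$ and some $t$. Suppose that it holds for $k$ and $t$. If $x_k(\cdot)$ is constant after $t$, then $s_k\le s_k(t)=0$, and we are done by (i). Otherwise let $t'$ be the last time with $x_k(t')=x_k(t)$. Then $q_k(t')=0$ and $s_k(t')=0$, so \eqref{s} and (i) give $s_{k+1}(t')=0$. This means $kx_{k+2}(t')=(k+1)x_{k+1}(t')>0$, so the relation holds for $k+1$ and $t'$. The second case can occur only finitely often.

(iii) Put $x_k(t)=\min\{x_k,\inf_{r\ge t}d_k(r)\}$, where $d_k$ is now formed from $g_k$, and put $g_{n+1}=g$ and $x_{n+1}(t)=0$. Then \eqref{d} and \eqref{s} remain valid, and $q_k\ge0$. We show by downward induction that $d_k(t)\ge0$ and $s_k(t)\ge0$. This is clear for $k=n$. For $k<n$, the inequality $s_{k+1}(t)\ge0$ implies $x_{k+2}(t)\le2x_{k+1}(t)$, so $d_k(t)\ge0$ by \eqref{d}. If $x_k(t)=x_k$, then $s_k(t)\ge s_k\ge0$. Otherwise let $t'$ minimize $d_k$ on $[t,\infty)$. Then $x_k(t')=x_k(t)$ and $q_k(t')=0$, and \eqref{s} gives $s_k(t)\ge s_k(t')\ge s_{k+1}(t')\ge0$.
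\qed

\medskip
For a sign $\eps$, put $\ell_0^\eps=0$ and
\[
\ell_m^\eps(t)=\sup_{t\ge t_1\ge\dots\ge t_m\ge0}\ \sum_{j=1}^m j\,\big(\eps_jf(t_j)-w_{\eps_j}(t_j)\big).
\]

\begin{lem}[Biane, Bougerol and O'Connell]\label{bbo}
For $0\le t\le\infty$,
\[
x_k(t)+x_{k-2}(t)+x_{k-4}(t)+\cdots=\max_{0\le m\le k}\ell_m^{\sigma_k}(t).
\]
\end{lem}

\pf Let $\pi$ be a continuous path from the origin of a vector space, and consider the transforms $\pi(t)\mapsto\pi(t)-\inf_{r\le t}\alpha_\eps^\vee(\pi(r))\,\alpha_\eps$, where $\alpha_\eps^\vee(\alpha_\eps)=2$ and $\alpha_\eps^\vee(\alpha_{-\eps})=-2$. By \cite[Theorem 2.5]{BBO} with $\rho=1$, after $k$ alternating transforms ending with $\eps$, the multiple of $\alpha_\eps$ added at time $t$ is
\[
-\inf_{t\ge t_1\ge\dots\ge t_k\ge0}\ \sum_{j=1}^kj\,\alpha_{\eps_j}^\vee(\pi(t_j)).
\]
In $\mathbb R^3$, take $\alpha_\pm=(\pm2,\mp2,1)$, and let $\alpha_+^\vee$ and $\alpha_-^\vee$ be the first two coordinates. Let $\pi$ be $(w_+-f,\,w_-+f,\,0)$, preceded by the segment from the origin to $(u_+,u_-,0)$. Any $t_j$ on this segment is best placed at the origin, where it contributes $0$. This gives the maximum over $m$.
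\qed

\medskip
The next theorem is an analogue, for a wedge of positive initial width, of results in \cite{BBO2,BD}.

\begin{thm}\label{law}
Let $\gamma_\pm>0$ and $w(0)>0$, and fold $f=B$ in the order $\sigma$ of the wall crossed first. Then $N<\infty$ almost surely. On $\{N=n\}$ with $n\ge1$, the path $f_n$ meets the walls exactly $n$ times, beginning with $\sigma$. Given $\sigma$, $N=n$ and $f_n$, the vector $(x_1,\dots,x_n)$ has density proportional to $\exp(-2\sum_k\gamma_{\sigma_k}x_k)$ on $C_n$.
\end{thm}

\pf We use the theorem of Rogers and Pitman \cite{RP}. Let $Y$ be a Brownian motion from $0$ with drift $\gamma>0$, and let $M(t)=-\min_{[0,t]}Y$. Then $Y+2M$ is distributed as $Y$ conditioned to stay positive, that is, as the Doob transform by $1-{\rm e}^{-2\gamma y}$. Given this process up to time $t$, the variable $M(t)$ has density proportional to ${\rm e}^{-2\gamma x}$ on $[0,Y(t)+2M(t)]$. Letting $t\to\infty$, we see that $M(\infty)$ is exponential with rate $2\gamma$ and independent of $Y+2M$.

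Fix $\sigma$. We construct finite measures $\mu_k$ on paths with the following property. Up to a time $\tau_k$, the path stays in the wedge and meets the walls exactly at times $\tau_1<\dots<\tau_k$, in the order $\sigma_1,\dots,\sigma_k$. After $\tau_k$, it continues as an independent Brownian motion.

Let $\mu_1$ be the law of $B$ restricted to the event $E$ that the wall $\sigma$ is crossed first. Given $\mu_k$, let $\lambda_k$ be its image under $P_{\sigma_k}$. By the theorem just quoted, under $\mu_k$ the transformed path and the depth have the joint law
\begin{equation}\label{prod}
\lambda_k(dg)\;2\gamma_{\sigma_k}{\rm e}^{-2\gamma_{\sigma_k}x}\,dx .
\end{equation}
Let $\tau_{k+1}$ be the first time after $\tau_k$ at which the path meets the other wall. To obtain $\mu_{k+1}$, restrict $\lambda_k$ to $\{\tau_{k+1}<\infty\}$, stop the path at $\tau_{k+1}$, divide its weight by $1-\exp(-2\gamma_{\sigma_k}w(\tau_{k+1}))$, and continue with an independent Brownian motion. By the strong Markov property, the restriction of $\lambda_k$ to paths crossing the wall $\sigma_{k+1}$ equals the restriction of $\mu_{k+1}$ to paths not crossing the wall $\sigma_k$.

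Using this fact and \eqref{prod} alternately, we obtain for $F\ge0$
\begin{equation}\label{dis}
\E[F(B);E,\ N\ge n]=\int\lambda_n(dg)\int_{A_n(g)}F(g_0)\prod_{k=1}^n2\gamma_{\sigma_k}{\rm e}^{-2\gamma_{\sigma_k}x_k}\,dx_k .
\end{equation}
Here $g_n=g$, $g_{k-1}=I_{\sigma_k}^{x_k}g_k$, and $A_n(g)$ is the set of positive vectors for which no $g_k$ with $1\le k\le n$ crosses the wall $\sigma_k$. For such a vector, $g_k$ agrees with $g$ up to $\tau_k$, where it touches the wall $\sigma_k$. So folding $g_0$ returns $g_1,\dots,g_n$ with depths $x_1,\dots,x_n$. Therefore $A_n(g)\subset C_n$ by Lemma \ref{cone}(i).

Since $w\ge w(0)>0$, the mass of $\lambda_n$ grows at most exponentially in $n$. On $C_n$ we have
\begin{equation}\label{sum}
2(x_1+\dots+x_n)=2s_1+s_2+\dots+s_n,
\end{equation}
and the map from $(x_k)$ to $(s_k)$ has determinant $n!$. Thus \eqref{dis} gives $\PP(N\ge n)\le c^n/n!$ for a constant $c$, and $N$ is finite. Finally, $N=n$ means that $g$ lies in the wedge. In this case $A_n(g)=C_n$ up to a null set, by Lemma \ref{cone}(iii), and the theorem follows from \eqref{dis}.
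\qed

\begin{lem}\label{inf}
Fix $k\ge2$ and an order, and fold $B$ in a wedge with $\gamma_\pm\le1$ and $u_\pm\le\delta$. Then $\PP(x_k>0)\to1$ as $\delta\to0$, uniformly in the wedge.
\end{lem}

\pf By scaling, $x_k(\delta)/\sqrt\delta$ is distributed as $x_k(1)$ for a wedge whose four parameters are at most $\sqrt\delta$. As $\delta\to0$, the latter tends to its value for $w_\pm=0$. If that value were $0$, then $f_{k-1}$ would cross neither wall on $[0,1]$ and would vanish there. By \eqref{step}, $B$ would have bounded variation on $[0,1]$, an event of probability $0$.
\qed

\subsection*{The Bessel process}

Fold $R$ into $H_0$ in the order $+$. Let $R_n$ be the path after $n$ transforms and let $\xi_n$ be the $n$th depth. The depths are finite, because $R(t)\to\infty$ and $R(t)=o(t)$. Put
\[
a_n(R)=\frac{\xi_n}{n}-\frac{\xi_{n+1}}{n+1}.
\]
Notice that $R_m$ determines $a_n(R)$ for all $n>m$.

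\begin{thm}\label{bes}
For every $m$, the variables $a_n(R)$, $n\le m$, are independent exponential variables with rates $2\lceil n/2\rceil^2$, and they are independent of $R_m$. Moreover,
\begin{equation}\label{rebuildR}
\xi_n=n\sum_{k\ge n}a_k(R),\qquad R=I_+^{\xi_1}I_-^{\xi_2}\cdots I_\pm^{\xi_m}R_m .
\end{equation}
In $H_u$ we have $N(u)=\#\{n:\xi_n/n>u\}$, and $X(R)=\sum_na_n(R)$.
\end{thm}

\pf By Pitman's theorem \cite{Pitman}, we may take $R=P_-B$ in $H_0$. For $\delta\ge0$, fold $B$ in the order $-$ in the wedge $w_-(t)=\delta t$, $w_+(t)=\delta+t$, and indicate this by a superscript $\delta$. Then $R_n=f_{n+1}^0$, $\xi_n=x^0_{n+1}$ and $a_n(R)=s^0_{n+1}/(n(n+1))\ge0$.

As $\delta\to0$, each $f_k^\delta$ tends to $f_k^0$ locally uniformly. We also have
\[
x_1^\delta(t)-\delta t\le f_1^\delta(t)\le R(t),
\]
where $x_1^\delta(t)$ is nondecreasing in $t$ and tends to $-\min_{[0,t]}B$, which is unbounded in $t$. Further, $|f_{k-1}^\delta-f_1^\delta|\le2(x_2^\delta+\dots+x_{k-1}^\delta)$. By induction on $k\ge2$, the maximum defining $x_k^\delta$ is therefore attained, for all small $\delta$, in a bounded interval that does not depend on $\delta$, and $x_k^\delta\to x_k^0$.

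Now let $\delta>0$ and condition on $N=n$ and $f_n^\delta$. For $k\ge2$ we have
\begin{equation}\label{xs}
\frac{x_k^\delta}{k-1}=\sum_{j=k}^n\frac{s_j^\delta}{j(j-1)} .
\end{equation}
By Theorem \ref{law}, the variables $s_j^\delta/(j(j-1))$, $2\le j\le n$, are thus independent and exponential with rates
\[
2\sum_{k=2}^j(k-1)\gamma_{\sigma_k},
\]
where $\gamma_{\sigma_k}$ is $1$ for even $k$ and $\delta$ for odd $k$. These rates do not depend on $n$, and they decrease to $2\lfloor j/2\rfloor^2$ as $\delta\to0$. If $n>m+1$, then $f_{m+1}^\delta$ is a function of $f_n^\delta$ and $s^\delta_{m+2},\dots,s^\delta_n$. So given $N>m+1$, it is independent of $s_2^\delta,\dots,s_{m+1}^\delta$. By Lemma \ref{inf}, $\PP(N>m+1)\to1$, and the first assertion follows on letting $\delta\to0$.

Fatou's lemma and \eqref{xs} give $\E\,\xi_m/m\le\sum_{j>m}1/(2\lfloor j/2\rfloor^2)$. Hence $\xi_m/m$ decreases to $0$, which proves \eqref{rebuildR}. Also $X(R)=\xi_1$.

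Finally, apply Lemma \ref{bbo} to $R$ in $H_u$, with the order $\sigma=+$ and $t=\infty$. If $m\ge1$ and $k-m$ is odd, the last summand in $\ell_m^{\sigma_k}$ is $-mR(t_m)\le0$, so this $m$ can be omitted. For $u=0$, the numbers $\ell_m^\eps$ increase with $m$, since we may take $t_m=0$. Therefore, for every $u$,
\[
\ell_m^{\sigma_m}=(\xi_m-mu)+(\xi_{m-2}-(m-2)u)+\cdots .
\]
Since $\xi_m/m$ decreases, the $k$th depth in $H_u$ is $(\xi_k-ku)^+$. This gives $N(u)$.
\qed

\subsection*{Brownian motion}

We now fold into $S_u$ and call $u>0$ the \emph{level}. Let $x_k^\sigma[u]$ be the $k$th depth in the order $\sigma$, and let $n^\sigma(u)$ be the supremum of the $k$ for which it is positive. A path is \emph{tame} if for every $u>0$ one of $n^\pm(u)$ is finite. Put $L^\eps(u)=\sup_m\ell_m^\eps(\infty)$. Each $\ell_m^\eps(t)$ is an affine function of $u$ with slope $-m(m+1)/2$, so $L^\eps$ is convex.

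\begin{lem}\label{order}
Let $0<u\le v$.

{\rm(i)} If $n\ge1$ and $n^\sigma(u)\le n$, then $n^\sigma(v)\le n$ and $n^{-\sigma}(v)\le n+1$.

{\rm(ii)} If $f$ is tame, both orders lead to the same path $\Phi_uf$ in $S_u$, and in both orders the depths at the wall $\eps$ add up to $L^\eps(u)$.

{\rm(iii)} If $f$ is tame, so is $\Phi_vf$. We have $\Phi_u\Phi_vf=\Phi_uf$, and the depths of $\Phi_vf$ at level $u$ and wall $\eps$ add up to $L^\eps(u)-L^\eps(v)$.
\end{lem}

\pf (i) By Lemma \ref{bbo}, the supremum $L^\eps(u)$ is attained with $m\le n$ if $\eps=\sigma_n$, and with $m\le n-1$ if $\eps=-\sigma_n$. Terms with larger $m$ decrease faster, so the same holds at level $v$. Now use Lemma \ref{bbo} again.

(ii) Both orders terminate by (i). Let $k\to\infty$ in Lemma \ref{bbo}, for each $t$.

(iii) Applying $P_\sigma$ at level $v$ and then at level $u$ is the same as applying it at level $u$, and the two depths add up. Indeed, the first transform replaces the running maximum $M$ of $\sigma f(t)-t$ by $\min\{M,v\}$. Folding at level $u$ in the order $\sigma$, and using (i) and (ii), we see that one transform at level $v$ does not change $\Phi_uf$ and only subtracts its depth from $L^\sigma(u)$. Apply this to each of the transforms that make up $\Phi_v$.
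\qed

\medskip
For $u<X(f)$, let $\sigma(u)$ be the wall of $S_u$ that is crossed first, and call $(\sigma(u),N(u))$ the \emph{state} at level $u$. For $u\ge X(f)$ there is a single state, with $N=0$.

\begin{lem}\label{flow}
Let $f$ be tame, with state $(\sigma,n)$ at a level $u<X(f)$.

{\rm(i)} The state is constant on a maximal interval $[u,u')$ with $u'>u$, and $N(u')<n$. For $u\le v\le u'$ and $k\le n$,
\begin{equation}\label{lin}
x_k^\sigma[v]=x_k^\sigma[u]-(2k-1)(v-u).
\end{equation}

{\rm(ii)} Compute $s_1,\dots,s_n$ at level $u$ in the order $\sigma$, and put
\[
h_1=\min\{s_1,\dots,s_{n-1}\},\qquad h_2=\frac{s_n}{n(2n-1)},
\]
with $h_1=\infty$ if $n=1$. Then $u'=u+\min\{h_1,h_2\}$. If $h_1\ne h_2$, then $N(u')=n-1$. If in addition $n\ge2$, the sign changes at $u'$ exactly when $h_1<h_2$.

{\rm(iii)} With $a=u'-u$ and all transforms taken at level $u$,
\begin{equation}\label{rebuildB}
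\Phi_{u'}f=I_{\sigma_1}^{a}I_{\sigma_2}^{3a}\cdots I_{\sigma_n}^{(2n-1)a}\,\Phi_uf .
\end{equation}
\end{lem}

\pf (i) The times $\inf\{t:\pm f(t)-t>v\}$ are right-continuous in $v$ and differ at $v=u$. So $\sigma(u+h)=\sigma$ for small $h\ge0$.

At level $u$, let $\tau_k=\inf\{t:x_k(t)>0\}$. The path $f_k$ stays in the wedge up to $\tau_k$ and is on the wall $\sigma_k$ at that time, so $\tau_1<\dots<\tau_n<\infty$. We claim that for each $t_0>\tau_k$ and all small $h$, raising the level by $h$ lowers $x_k(t)$ by exactly $(2k-1)h$ for all $t\ge t_0$. The function $x_k(\cdot)$ is the running maximum of the positive part of
\[
V(t)=\sigma_kf(t)-t-u+2\big(x_{k-1}(t)-x_{k-2}(t)+\cdots\big).
\]
The claim is clear for $k=1$. For $k>1$, choose $t_1\in(\tau_{k-1},\tau_k)$. On $[t_1,\infty)$, by induction, $V$ is lowered by
\[
h+2\big((2k-3)-(2k-5)+\cdots\big)h=(2k-1)h .
\]
On $[0,t_1]$ we have $V\le0$, and the change is uniformly $O(h)$. Since $x_k(t_0)>0$, this interval does not affect the maximum when $h$ is small, and the claim follows.

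Together with Lemma \ref{order}(i), this shows that the state is constant, and that \eqref{lin} holds, just to the right of $u$. The same applies at every level in $[u,u')$, and the depths are continuous in the level. So \eqref{lin} holds on $[u,u']$. Adding the depths, we find that the right derivatives of $L^{\sigma_n}$ and $L^{-\sigma_n}$ at $u$ are
\begin{equation}\label{slopes}
-\frac{n(n+1)}2\qquad\text{and}\qquad-\frac{n(n-1)}2 .
\end{equation}
These two numbers determine the state, and their sum is $-n^2$. By convexity neither derivative can decrease. Hence every change of state lowers $N$.

(ii) Work in the order $\sigma$. By \eqref{lin}, each $s_k$ with $k<n$ decreases at speed $1$ on $[u,u']$, and $s_n$ decreases at speed $n(2n-1)$. Lemma \ref{cone}(i) gives $u'-u\le\min\{h_1,h_2\}$. There are three cases.

If $N(u')=0$, then all depths vanish at $u'$. So $u'-u=h_2$, and $h_1=h_2$ unless $n=1$.

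If $N(u')>0$ and $\sigma(u')=\sigma$, then $x_n^\sigma[u']=0$, so $u'-u=h_2$. If $h_2<h_1$, then $s_{n-1}$ is still positive at $u'$. Thus $x_{n-1}^\sigma[u']>0$ and $N(u')=n-1$.

If $N(u')>0$ and $\sigma(u')=-\sigma$, then by Lemma \ref{cone}(ii) some $s_k$ with $k<n$ vanishes at $u'$, so $u'-u=h_1$. If $h_1<h_2$, then $n^\sigma(u')=n$. Lemma \ref{order}(i) gives $N(u')=n^{-\sigma}(u')\ge n-1$, and equality holds by (i).

(iii) By Lemma \ref{order}(iii) and \eqref{slopes}, the path $\Phi_{u'}f$ also has the state $(\sigma,n)$ on $[u,u')$. Its depths vanish at level $u'$, so by \eqref{lin} they are $a,3a,\dots,(2n-1)a$ at level $u$. Folding it at level $u$ gives $\Phi_uf$, and undoing these $n$ transforms gives \eqref{rebuildB}.
\qed

\medskip
For example, the depths of the path in Figure \ref{fig} are the positive parts of $3-u$, $8-3u$, $7-5u$ and $1-7u$. So $N$ starts at $4$ and drops by one at $u=1/7$, $7/5$, $8/3$ and $3$.

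By Theorem \ref{law} and Lemma \ref{order}(i), $B$ is almost surely tame. Define
\[
U_n=\sup\{u>0:N(u)\ge n\},\qquad a_n(B)=U_n-U_{n+1},
\]
and let $K_m(B)$ consist of the path $\Phi_{U_{m+1}}B$, the numbers $a_n(B)$ with $n>m$, and the signs $\sigma(U_2),\dots,\sigma(U_{m+1})$.

\begin{thm}\label{bm}
We have $X(B)=\sum_na_n(B)$. For every $m$, the variables $a_n(B)$, $n\le m$, are independent exponential variables with rates $2n^2$, and they are independent of $K_m(B)$. The path $B$ is recovered from these variables and $K_m(B)$ by applying \eqref{rebuildB} for $n=m,\dots,1$.
\end{thm}

\pf Let $\mathcal G_u$ be generated by $\Phi_uB$ and the null sets. By Lemma \ref{order}(iii), this is a filtration. By Theorem \ref{law}, the state at level $u$ is $\mathcal G_u$-measurable, since it can be read from the contacts of $\Phi_uB$ with the walls.

Fix $u$ and condition on $\mathcal G_u$, with $N(u)=n\ge1$. By Theorem \ref{law} and \eqref{sum}, the variables $s_1,\dots,s_n$ are independent and exponential, with rate $2$ for $s_1$ and rate $1$ for the others. If $n=1$, then $h_2$ has rate $2$. If $n\ge2$, then $h_1$ and $h_2$ are independent with rates $n$ and $n(2n-1)$. Lemma \ref{flow} now gives the following statement.
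\begin{itemize}
\item[$(*)$] Given $\mathcal G_u$, the distance to the next change of state is exponential with rate $2n^2$, and $N$ then drops to $n-1$. For $n\ge2$, the sign changes with probability $1/(2n)$, independently of this distance.
\end{itemize}

The function $N$ is finite, nonincreasing and right-continuous, so each jump is the first one after some rational level. Thus almost surely all jumps have size one. By Lemma \ref{inf}, $N(u)\to\infty$ as $u\to0$. Hence $X(B)=U_1>U_2>\cdots$, $U_n\to0$, and $N(U_{n+1})=n$.

For $T=U_{n+1}$, let $\mathcal H_n$ be the $\sigma$-field of events $A$ such that $A\cap\{T<u\}\in\mathcal G_u$ for all $u$. Let $T_j$ be the least multiple of $2^{-j}$ greater than $T$. For $A\in\mathcal H_n$ we have $A\cap\{T_j=u\}\in\mathcal G_u$, so $(*)$ applies at $T_j$. For large $j$, the state is constant on $[T,T_j]$. Letting $j\to\infty$, we find that $a_n(B)$ has rate $2n^2$, and that $a_n(B)$, the indicator of a sign change at $U_n$, and $\mathcal H_n$ are independent.

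The first two of these are $\mathcal H_{n-1}$-measurable, and $\mathcal H_n\subset\mathcal H_{n-1}$. Since $\Phi_uB$ is continuous and the state is right-continuous in $u$, the data $\Phi_{U_{m+1}}B$, $\sigma(U_{m+1})$ and $(a_n(B))_{n>m}$ are $\mathcal H_m$-measurable. Together with the sign changes at $U_m,\dots,U_2$, they determine $K_m(B)$. This proves the independence. The last assertion follows from Lemma \ref{flow}(iii), because $\Phi_{U_1}B=B$.
\qed

\medskip
In both settings, $a_n$ is the length of the interval on which $N=n$. So Theorems \ref{bes} and \ref{bm} prove Theorem \ref{death}.

\subsection*{The involution}

Only finitely many of the variables $a_n$ have to be changed. We use the familiar device of switching two trajectories at a meeting point, as in \cite{KM}.

Let $c_1,c_2,\dots$ and $c_1',c_2',\dots$ be independent exponential variables, where $c_n$ and $c_n'$ both have rate $\rho_n$ and $\sum1/\rho_n<\infty$. Put $T_n=\sum_{k\ge n}c_k$ and $T_n'=\sum_{k\ge n}c_k'$. Let $\nu$ be the least $n$ for which the intervals $(T_{n+1},T_n)$ and $(T'_{n+1},T'_n)$ intersect. The \emph{switch} exchanges $T_k$ and $T_k'$ for all $k\le\nu$.

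\begin{lem}\label{switch}
We have $\nu<\infty$ almost surely. The switch is an involution which preserves $\nu$, exchanges $\sum c_k$ and $\sum c_k'$, and fixes $c_k$ and $c_k'$ for $k>\nu$. On $\{\nu=n\}$, it preserves the conditional law given $(c_k,c_k')_{k>n}$.
\end{lem}

\pf If $T_n>T_n'$ and the $n$th intervals are disjoint, then $T_{n+1}\ge T_n'>T_{n+1}'$. So $\nu=\infty$ forces $T_n-T_n'$ to have constant sign. The events that this difference is eventually positive, and eventually negative, are disjoint tail events of equal probability. By the zero-one law, both are null.

On $\{\nu=n\}$, the switch exchanges the $k$th intervals for $k<n$ and preserves the condition $\max\{T_{n+1},T'_{n+1}\}<\min\{T_n,T'_n\}$. Hence the new sequences are decreasing, $\nu$ is unchanged, and a second switch restores the original sequences. The switch preserves Lebesgue measure in the coordinates $(T_k,T_k')_{k\le n}$. It also preserves each sum $c_k+c_k'$, and thus the density, which is proportional to $\exp(-\sum_{k\le n}\rho_k(c_k+c_k'))$.
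\qed

\begin{thm}\label{half}
There is a measure-preserving involution on triples $(R,B,B')$ which exchanges $X(R)$ and $X(B)+X(B')$.
\end{thm}

\pf Put
\[
c_n=a_n(R),\qquad c'_{2n-1}=a_n(B),\qquad c'_{2n}=a_n(B').
\]
By Theorems \ref{bes} and \ref{bm}, both sequences have the rates $\rho_n=2\lceil n/2\rceil^2$, and their sums are $X(R)$ and $X(B)+X(B')$.

On $\{\nu=m\}$, encode the triple by $R_m$, $K_m(B)$, $K_m(B')$ and the variables $a_1,\dots,a_m$ of the three paths. Apply the switch, keep the rest of the code, and rebuild three paths by \eqref{rebuildR} and \eqref{rebuildB}. The variables $(c_k,c_k')_{k\le m}$ are independent of the rest of the code, which determines $(c_k,c'_k)_{k>m}$. By Lemma \ref{switch}, the law of the code restricted to $\{\nu=m\}$ is preserved. In particular, the new code is almost surely the code of the triple rebuilt from it. So the map is a measure-preserving involution on $\{\nu=m\}$, for every $m$.
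\qed

\medskip
It remains to return to $[0,1]$. The equality in law of $\|b\|^2$ and $X(B)$ goes back to Doob \cite{Doob}, but we need an equality path by path. For a function $g$ on $[0,1]$, let $\theta(g)$ be the first time at which $|g|$ is maximal. For the bridge and the excursion, the maximum is almost surely attained only once, and the law is invariant under time reversal.

Let $g$ have the mark $V$. If $V>\theta(g)$, put $(g^*,V^*,\eta)=(g,V,+)$. Otherwise put $(g^*,V^*,\eta)=(g(1-\cdot),1-V,-)$. With $M=\|g\|$, define
\begin{equation}\label{change}
f(t)=\frac{M^2+t}{M}\,g^*\Big(\frac{t}{M^2+t}\Big),\qquad Z=\frac{V^*-\theta(g^*)}{1-\theta(g^*)} .
\end{equation}

\begin{lem}\label{scale}
The map $(g,V)\mapsto(f,\eta,Z)$ is invertible, and $X(f)=\|g\|^2$. If $g$ is a marked bridge (resp.\ excursion), then $f$ is distributed as $B$ (resp.\ $R$), $\eta$ is a fair sign, $Z$ is uniform on $[0,1]$, and the three are independent.
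\end{lem}

\pf By \eqref{change}, $|f(t)|\le M^2+t$ with equality at some time, so $X(f)=M^2$. For a path $f$ and $c>0$, put
\[
G_cf(r)=\frac{1-r}{\sqrt c}\,f\Big(\frac{cr}{1-r}\Big)\quad(0\le r<1),\qquad G_cf(1)=0,
\]
and let $\Theta f=G_{X(f)}f$. Then $g^*=\Theta f$, which gives the inverse map.

By symmetry under time reversal, $\eta$ is a fair sign independent of $(g^*,V^*)$, and this pair has density $2\cdot\mathbf 1_{\{V>\theta(g)\}}$ with respect to the law of $(g,V)$. So $Z$ is uniform and independent of $g^*$, and $g^*$ has density $2(1-\theta)$ with respect to the law of $g$. Since $\Theta$ is injective, it suffices to show that for $f=B$ (resp.\ $R$) and $F\ge0$,
\begin{equation}\label{bias}
\E F(\Theta f)=2\,\E[(1-\theta(g))F(g)].
\end{equation}

For fixed $c$, the process $G_cf$ is distributed as $g$. For $B$ this is classical, and for $R$ it follows because the excursion is the norm of a three-dimensional bridge \cite[Chapter XII]{RY}. The function $\varphi(c)=\max_t|f(t)|/(c+t)$ is a convex decreasing bijection of $(0,\infty)$. Where it is differentiable, $-\varphi'(c)/\varphi(c)=1/(c+t)$ for any maximizing $t$, and this equals $(1-\theta(G_cf))/c$. Choose $\kappa\ge0$ with $\int_0^\infty\kappa(c)\,dc/c=1$, and write $c_y=\varphi^{-1}(y)$. The substitution $y=\varphi(c)$ gives
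\[
\int_0^\infty F(G_{c_y}f)\,\kappa(c_y)\,\frac{dy}y=\int_0^\infty F(G_cf)\,(1-\theta(G_cf))\,\kappa(c)\,\frac{dc}c .
\]
The right side has expectation $\E[(1-\theta(g))F(g)]$. The path $f^y(t)=yf(t/y^2)$ is distributed as $f$ and satisfies $X(f^y)=y^2c_y$ and $\Theta f^y=G_{c_y}f$. So the left side has expectation
\[
\E\Big[F(\Theta f)\int_0^\infty\kappa\big(X(f)/y^2\big)\,\frac{dy}y\Big]=\frac12\,\E F(\Theta f).
\]
This proves \eqref{bias}.
\qed

\medskip
Now apply Lemma \ref{scale} to each of the marked paths $e$, $b$ and $b'$. Transform the resulting triple by Theorem \ref{half}, keep the three pairs $(\eta,Z)$, and return by the inverse map of Lemma \ref{scale}. This proves Theorem \ref{main}.

\section{Generating functions}

We briefly compare our results with the classical formulas. Theorem \ref{death}, Lemma \ref{scale} and Euler's product give
\[
\E\,{\rm e}^{-2z^2\|b\|^2}=\prod_{n\ge1}\frac{n^2}{n^2+z^2}=\frac{\pi z}{\sinh\pi z},\qquad
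\E\,{\rm e}^{-2z^2\|e\|^2}=\Big(\frac{\pi z}{\sinh\pi z}\Big)^2 .
\]
These are the known Laplace transforms of the laws \eqref{theta}; see \cite{BPY}. Each factor of the products now belongs to a functional of the path.

The law of the number of folds of $B$ follows as well. Put $p_n(u)=\PP(N(u)=n)$. Then $p_0$ is the first series in \eqref{theta}, and the forward equations of the death process are
\[
2(n+1)^2p_{n+1}=p_n'+2n^2p_n .
\]
Passing from $p_n$ to $p_{n+1}$ thus multiplies the coefficient of ${\rm e}^{-2j^2u}$ by $(n^2-j^2)/(n+1)^2$. For $n\ge1$ we obtain
\[
p_n(u)=\sum_{j\ge n}(-1)^{j-n}\,\frac{2j\,(j+n-1)!}{(n!)^2\,(j-n)!}\,{\rm e}^{-2j^2u}.
\]

\section{Maxima of bridges and involutions to quadratic functionals}

The law of $\|b\|^2$ also arises from integrals. For independent bridges $b_1$ and $b_2$,
\begin{equation}\label{watson}
\|b\|^2\ed\pi^2\int_0^1\Big(b_1(t)-\int_0^1b_1\Big)^2dt\ed\frac{\pi^2}4\int_0^1\big(b_1(t)^2+b_2(t)^2\big)\,dt .
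\end{equation}
The first identity is due to Watson \cite{Watson}, and the last expression is discussed in \cite[Section 4]{BPY}. It is classical that Fourier series split both integrals into exponential variables. Theorem \ref{bm} supplies the matching decomposition of the maximum.

\begin{thm}
Let $b$ be a marked bridge, independent of $b_1$ and $b_2$. There are measure-preserving involutions on $(b,b_1)$ and on $(b,b_1,b_2)$ which exchange $\|b\|^2$ with the second and the third expression in \eqref{watson}, respectively. They change only finitely many Fourier coefficients of $b_1$ and $b_2$.
\end{thm}

\pf For $n\ge1$, in the first case put
\[
z_n=\int_0^1b_1(t)\,{\rm e}^{-2\pi int}\,dt,\qquad c_n'=2\pi^2|z_n|^2,
\]
and in the second case put
\[
z_n=\sqrt2\int_0^1(b_1(t)+ib_2(t))\sin(\pi nt)\,dt,\qquad c_n'=\frac{\pi^2}4|z_n|^2 .
\]
The $z_n$ are independent rotation-invariant complex Gaussian variables, with $\E|z_n|^2=1/(2\pi n)^2$ and $\E|z_n|^2=2/(\pi n)^2$, respectively. They determine the bridges, since these vanish at $0$. In both cases the $c_n'$ are independent exponential variables with rates $2n^2$, independent of the arguments of the $z_n$. By Parseval's identity, $\sum c_n'$ is the corresponding expression in \eqref{watson}.

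Let $B$ be obtained from $b$ by Lemma \ref{scale}, and put $c_n=a_n(B)$. Apply the switch. Rebuild the marked bridge as in the proof of Theorem \ref{main}, and give $z_1,\dots,z_\nu$ their new moduli without changing their arguments. The argument of Theorem \ref{half} shows that this is a measure-preserving involution.
\qed

\end{document}
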